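\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title[Wild inertia by explicit equations]{Wild Inertia for products of Alternating groups by explicit equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inertia Conjecture, Alternating group, Artin--Schreier theory}

\begin{abstract}
Das and Kumar proved the wild part of Abhyankar's Inertia Conjecture, in odd characteristic $p$, for products of Alternating groups $A_d$ with $p\le d<2p$. An elementary proof by explicit equations is given. It rests on the binomial theorem, Artin--Schreier theory and Jordan's theorem on primitive groups, and it uses no patching or deformation of covers.
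\end{abstract}

\maketitle

\section{Introduction}
Fix an algebraically closed field $k$ of odd characteristic $p$. Abhyankar \cite{Ab57} predicted that the Galois groups of connected \'etale covers of $\A^1_k$ are exactly the quasi $p$-groups, that is, the finite groups generated by their Sylow $p$-subgroups. Serre \cite{Se90} settled the solvable case and Raynaud \cite{Ra} the general one. The Inertia Conjecture \cite[Section 16]{Ab01} goes on to predict the inertia groups above $\infty$. Call a pair $(G,P)$ \emph{realizable} if some connected $G$-Galois cover of $\PP^1$, \'etale over $\A^1$, has $P$ as an inertia group above $\infty$. The conjugates of $P$ must then generate $G$, because $\PP^1$ is simply connected.

\begin{conj}[Wild part of the Inertia Conjecture]\label{conj}
If $P$ is a $p$-subgroup of a finite group $G$ and its conjugates generate $G$, then $(G,P)$ is realizable.
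\end{conj}

This holds when $P$ is a Sylow subgroup, by Raynaud's theorem and Harbater's enlargement of wild inertia \cite[Theorem 2]{Ha93}. Other cases are discussed in \cite{BP}, \cite{MP} and \cite{HOPS}. In a direct product $P$ can be far smaller than a Sylow subgroup, as a diagonal subgroup of order $p$ shows. The purpose of this paper is an elementary proof of the following result of Das and Kumar. (Our references to \cite{DK} use the numbering of the preprint.)

\begin{theorem}[{\cite[Corollaries 1.2 and 5.5]{DK}}]\label{thm_main}
Let $p\le d_i<2p$ for $1\le i\le n$, and let $Q$ be a finite $p$-group, possibly trivial. Then Conjecture \ref{conj} holds for $Q\times A_{d_1}\times\cdots\times A_{d_n}$.
\end{theorem}

The proof in \cite{DK} deforms covers by formal patching, specializes them back to $k$, and shrinks the inertia of a fibre product by a theorem of Kumar \cite{Ku1}. It concludes with the patching theorems of Harbater and Raynaud. The journal version allows all degrees prime to $p$, and Das \cite{Da2} later treated all degrees $d_i\ge\max\{p,5\}$. The shortest earlier argument known to us is \cite[Remark 3.5(3)]{Da2}, which applies to products of perfect groups. It takes the conjecture for each factor as an input and builds auxiliary covers using \cite{Ku2}. It then makes their local extensions isomorphic by \cite[Lemma 4.6]{Da1} and joins them by formal patching.

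Our proof uses none of these results, nor Abhyankar's conjecture, nor the classification of finite simple groups. It also covers the non-perfect factors $A_3$ and $A_4$ which occur for $p=3$. When $Q$ is trivial, the cover is a fibre product of covers given by explicit equations.

The idea is to write down many different $A_d$-covers of the $u$-line which share one local equation $z^p-z=au^N$ at $\infty$. Suppose that $d=p+s$ with $3\le s\le p-2$. Up to a tame extension and a constant factor, Abhyankar's cover $x=y^p+y^{-s}$ has the local equation $z^p-z=x^\sigma$, where $\sigma=d/(p-1)$. Substitute $x=u^M+cu^{M-D}$ and put $N=M\sigma$. Then
\[
x^\sigma=u^N+\sigma c\,u^{N-D}+\tbinom{\sigma}{2}c^2u^{N-2D}+\cdots .
\]
Choose $D$ so that $N-D=q(N-2D)$, with $q$ a power of $p$. Since $\sigma\le2$, we have $D\le M$, so $x$ is a polynomial in $u$. The omitted terms are regular at $\infty$, and for $2q$ values of $c$ the second and third terms cancel modulo $z^p-z$. These values give different covers, because $y$ is a unit whose divisor can be read off from the cover. The remaining four degrees need small variations.

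Section \ref{sec_prelim} collects standard facts, and Section \ref{sec_cancel} contains the cancellation. The $A_d$-covers are constructed in Section \ref{sec_alt}, and Theorem \ref{thm_main} is proved in Section \ref{sec_prod}. Our equations do not reach the degrees $d\ge2p$ or general perfect groups. For completeness, Section \ref{sec_general} derives the statements of \cite{DK} about such products from one theorem of Raynaud. That section plays no part in the proof of Theorem \ref{thm_main}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Group theory}
Recall that for $d\ge4$ every nontrivial normal subgroup of $A_d$ contains $[A_d,A_d]$, and that for $d\ge p$ the $p$-cycles generate $A_d$. We also use Jordan's theorem \cite[Theorems 3.3A and 3.3E]{DM}: a primitive subgroup of $S_d$ contains $A_d$ if it contains a transposition, a $3$-cycle, or a cycle of prime length at most $d-3$.

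\begin{lemma}\label{lem_group}
Let $p\le d<2p$, and let $\Gamma\le S_d$ be a transitive group containing a $p$-cycle. Then $\Gamma\supseteq A_d$ in each of the following cases.
\begin{enumerate}
\item $d\ge p+3$, or $\Gamma$ contains a transposition or a $3$-cycle.
\item $d=p+1\ge12$, and $\Gamma$ contains a product of two disjoint transpositions.
\end{enumerate}
\end{lemma}

\begin{proof}
A nontrivial block system has fewer than $p$ blocks, each with fewer than $p$ points, so no element of order $p$ preserves it. Hence $\Gamma$ is primitive, and (1) is Jordan's theorem.

For (2) we use Bochert's counting argument. Let $S$ be the support of the given element, and put $\nu(g)=|S\cap gS|$ for $g\in\Gamma$. The group $\Gamma$ is $2$-transitive, so $\nu$ has mean $16/d$ and $\nu(\nu-1)$ has mean $144/(d(d-1))<16/d$. Thus $\nu(g)=1$ for some $g$. The commutator of two permutations whose supports share exactly one point is a $3$-cycle, so (1) applies.
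\end{proof}

\subsection{Ramification}
Put $K=k((u^{-1}))$ and $\wp(z)=z^p-z$. Extend the absolute value of $K$ to an algebraic closure, and write $O(\xi)$ for an element of absolute value at most $|\xi|$. In any finite extension $L$ of $K$ we have $\xi^p\equiv\xi \pmod{\wp(L)}$, and every element $O(1)$ lies in $\wp(L)$ by Hensel's Lemma. For a rational number $\sigma$ with denominator prime to $p$, the expression $(1+w)^\sigma$ denotes the binomial series in $\FF_p[[w]]$.

Let $\pi$ be the Galois group of the maximal extension of $k(u)$ in $K^{\rm sep}$ which is unramified over $\A^1$, and let $I\le\pi$ be the image of $\Gal(K^{\rm sep}/K)$. All homomorphisms are continuous. A pair $(G,P)$ is realizable precisely when there is a surjection $\rho\colon\pi\to G$ with $\rho(I)=P$. By Artin--Schreier theory, $H^1(\pi,\FF_p)=k[u]/\wp(k[u])$ is infinite and $H^2(\pi,\FF_p)=0$ (see \cite{Se90}). This has the following standard consequence.

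\begin{lemma}\label{lem_p}
Let $\overline P$ be a quotient of a finite $p$-group $P$. Every surjection $\pi\to\overline P$ lifts to a homomorphism $\theta\colon\pi\to P$ with $\theta(I)=P$.
\end{lemma}

\begin{proof}
We first find a surjective lift. By induction we may assume that $Z=\ker(P\to\overline P)$ is central of order $p$. A lift exists since $H^2(\pi,Z)=0$, and its twists by $H^1(\pi,Z)$ give infinitely many lifts. A non-surjective lift is determined by its image, which is a complement of $Z$. So some lift $\theta$ is surjective. The conjugates of $\theta(I)$ then generate $P$. Every proper subgroup of $P$ lies in a proper normal subgroup, so $\theta(I)=P$.
\end{proof}

\section{A binomial cancellation}\label{sec_cancel}
The following computation takes the place of formal patching.

\begin{lemma}\label{lem_cancel}
Let $q$ be a power of $p$ and let $2\le j\le q$. Suppose that
\begin{equation}\label{eq_binom}
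(1+w)^\sigma\equiv1+\alpha w+\beta w^j \pmod{w^{j+1}}\qquad\text{with }\alpha,\beta\in\FF_p^\times .
\end{equation}
Let $N=(jq-1)\ell$ and $D=(q-1)\ell$ for an integer $\ell\ge1$, and let $a\in k^\times$. Then there are $jq$ distinct elements $c\in k$ such that
\[
au^N(1+cu^{-D})^\sigma\equiv au^N \pmod{\wp(K)}.
\]
\end{lemma}

\begin{proof}
Put $v=u^{N-jD}=u^{(j-1)\ell}$. Then $u^{N-D}=v^q$ and $N-(j+1)D=(j-q)\ell\le0$. Hence
\[
au^N(1+cu^{-D})^\sigma=au^N+a\alpha c\,v^q+a\beta c^jv+O(1)\equiv au^N+(a\alpha c+a^q\beta c^{jq})\,v^q .
\]
As a polynomial in $c$, the coefficient of $v^q$ has degree $jq$ and derivative $a\alpha\neq0$. So it has $jq$ distinct roots.
\end{proof}

\section{Alternating group covers with a prescribed local extension}\label{sec_alt}

\begin{notation}\label{not}
Let $d=p+s\ge4$ with $0\le s<p$, and let $q=p^{r}$ with $r$ a positive odd integer. Define $F\in\FF_p(y)$, an element $b\in\FF_p^\times$, and integers $m,e$ prime to $p$ by the table below. Cases B, C and D are used only for $p\ge5$.
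\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|l|c|c|c}
&&F(y)&b&m&e\\ \hline
\mathrm A& s\ge3\text{ or }p=3& y^p+y^{-s}&1&d&1\\
\mathrm B& s=0& y^p-y^2&-1&p-2&2\\
\mathrm C& s=1& y^p-\frac12(y+y^{-1})&-\frac12&p-1&2\\
\mathrm D& s=2& y^p-1+\frac32(1-y^{-1})^2&-3&p+1&(p-1)\frac{q+1}{p+1}
\end{array}
\]
Put $\mu=m/(p-1)$ and $\sigma=e\mu$. Let $t=y+\frac12$ in Case D, and $t=y$ otherwise.
\end{notation}

The equations in Cases A and B are Abhyankar's \cite{Ab57, Ab92}, and the first also appears in \cite[Proposition 4.3]{DK}. Covers of the same general shape are studied in \cite{BP} and \cite{Da1}. We prove what we need about them.

\begin{lemma}\label{lem_table}
In each case the following hold.
\begin{enumerate}
\item The degree-$d$ cover $x=F(y)$ is \'etale away from $x=0,\infty$. Its ramification indices over $x=0$ divide $e$.
\item $F=t^p\bigl(1+bt^{-m}+O(t^{-m-\mu})\bigr)$ for $|t|>1$.
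\item Condition \eqref{eq_binom} holds for some $j$ with $2\le j\le q$ and $\sigma(q-1)\le jq-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the four cases $F'$ equals $-sy^{-s-1}$, $-2y$, $(1-y^2)/(2y^2)$ and $3(y-1)/y^3$. There is no critical point outside the poles in Case A. In the other cases the zeros of $F'$ in $k$ are simple, $F$ vanishes at them, and $e$ is even.

(2) This is immediate in Cases A, B and C. In Case D we have $\mu\le2$ and
\[
F=y^p+\tfrac12-3y^{-1}+\tfrac32y^{-2}=t^p-3t^{-1}+O(t^{-3}).
\]

(3) The last inequality holds whenever $\sigma\le j$. In Case A with $s\le p-2$, and in Cases B and C, we have $\sigma\le2$. The residue of $\sigma$ modulo $p$ is then $-s$, $4$ and $2$ respectively. This is neither $0$ nor $1$, so $j=2$ works. In Case A with $s=p-1$ we have $\sigma=1+\frac p{p-1}<p$ and
\[
(1+w)^\sigma=(1+w)(1+w^p)^{1/(p-1)}\equiv1+w-w^p\pmod{w^{p+1}},
\]
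so $j=p$ works. In Case D we have $\sigma=q+1$ and $(1+w)^\sigma=(1+w)(1+w^q)$, so $j=q$ works.
\end{proof}

In Case D, Lemma \ref{lem_cancel} amounts to the well-known invariance of the curve $z^p-z=x^{q+1}$ under $q^2$ translations of $x$ (see \cite{GV}).

\begin{proposition}\label{prop_many}
Let $d$ and $q$ be as in Notation \ref{not}. There is an integer $N_d$ prime to $p$ with the following property. Let $N$ be a positive multiple of $N_d$ prime to $p$, and let $a\in k^\times$. Then $k(u)$ has at least $q$ pairwise non-isomorphic separable extensions of degree $d$ whose Galois closures have group $A_d$, are unramified over $\A^1$, and have completion $K(\wp^{-1}(au^N))$ above $\infty$.
\end{proposition}

\begin{proof}
Take $j$ from Lemma \ref{lem_table}(3) and put $N_d=(jq-1)\,em\,(p-1)!$. Then $M=N/\sigma$ and $D=N(q-1)/(jq-1)$ are integers, and $D\le M$. Choose $\lambda\in k$ with $\lambda^m=mb\,a^{p-1}$. For each of the $jq$ elements $c$ given by Lemma \ref{lem_cancel}, consider the equation
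\begin{equation}\label{eq_cover}
F(y)=f(u),\qquad\text{where}\quad f(u)=\lambda\,(u^M+cu^{M-D})^e .
\end{equation}
These polynomials $f$ are distinct and have the same leading term. Their degree $eM$ is prime to $p$ and divisible by $(p-1)!$. Since $f$ is an $e$-th power in $k[u]$, Lemma \ref{lem_table}(1) and Abhyankar's Lemma show that the splitting field of \eqref{eq_cover} over $k(u)$ is unramified over $\A^1$.

\medskip
\emph{Step 1: the splitting field over $K$.}
By its Newton polygon, \eqref{eq_cover} has $p$ roots with $|y|^p=|f|$ and $s$ roots with $|y|^{-s}=|f|$. If $s>0$, the latter lie in $K$ by Hensel's Lemma, because $s$ divides $\deg f$ and is prime to $p$.

Let $y$ be one of the $p$ large roots and put $L=K(y)$. As $p\nmid\deg f$, the extension $L/K$ is totally ramified of degree $p$. In $L$ the element $t$ has a pole of order $\deg f$, which is a multiple of $p-1$. So there is $z\in L$ with $z^{p-1}=t^m/(mb)$. We have $|z|^p=|t|^{m+\mu}$ and $\mu\equiv-m\pmod p$, so Lemma \ref{lem_table}(2) gives
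\[
\xi:=z^p(f/t^p)^\mu=z^p\bigl(1-mb\,t^{-m}+O(t^{-m-\mu})\bigr)=z^p-z+O(1)\in\wp(L).
\]
Both $\xi$ and $\eta:=au^N(1+cu^{-D})^\sigma$ have $(p-1)$-th power $f^m/(mb)$. Hence $\eta\in\FF_p^\times\xi\subset\wp(L)$, and Lemma \ref{lem_cancel} gives $au^N\in\wp(L)$. Comparing degrees, $L=K(\wp^{-1}(au^N))$. This field is therefore the splitting field over $K$, and the inertia group above $\infty$ is generated by a $p$-cycle.

\medskip
\emph{Step 2: the Galois group.}
Put $x=f(u)$. Let $\Omega$ be the splitting field of $F(y)=x$ over $k(x)$, and let $\Gamma\le S_d$ be its Galois group. The Galois group of \eqref{eq_cover} over $k(u)$ is the subgroup $H=\Gal(\Omega/\Omega\cap k(u))$. The group $\Gamma$ is transitive, and it contains a $p$-cycle by Step 1.

We claim that $\Gamma\supseteq A_d$. In Case A this is Lemma \ref{lem_group}(1). The inertia over $x=0$ is generated by a transposition in Cases B and D, and by a product of two disjoint transpositions in Case C. So Lemma \ref{lem_group} leaves only Case C with $p=5$ or $p=7$. There we have the following factorizations into irreducibles:
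\begin{align*}
y\,(F(y)-2)&=(y+3)(y^2+4y+2)(y^3+3y^2+2)&&\text{over }\FF_5,\\
y\,(F(y)-3)&=(y^3-y^2-y+2)(y^5+y^4+2y^3+y^2+y+5)&&\text{over }\FF_7.
\end{align*}
A power of the corresponding Frobenius element is a $3$-cycle. So the Galois group over $\FF_p(x)$ contains $A_d$, and so does its nontrivial normal subgroup $\Gamma$. This proves the claim.

The extension $\Omega\cap k(u)$ of $k(x)$ is unramified away from $0,\infty$ and tame at $0$, since it lies in $\Omega$. It is tame at $\infty$, since it lies in $k(u)$ and $p\nmid\deg f$. So it is a Kummer extension, and $H$ is normal in $\Gamma$ of index prime to $p$. Thus $H$ contains all $p$-cycles, that is, $H\supseteq A_d$. On the other hand $H$ is generated by its inertia groups, which lie in $A_d$. Hence $H=A_d$. In particular, a root of \eqref{eq_cover} generates an extension of degree $d$.

\medskip
\emph{Step 3: different values of $c$ give non-isomorphic extensions.}
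Suppose that $E=k(u,y_1)=k(u,y_2)$, where $F(y_i)=f_i$ and $f_1,f_2$ are as in \eqref{eq_cover}. It suffices to show that $y_2/y_1$ is constant. Indeed, at the unique ramified place of $E$ the function $(y_2/y_1)^p$ takes the same value as $f_2/f_1$, namely $1$. The constant must then be $1$, and so $f_1=f_2$.

Let $s\ge1$. Then $F$ has poles at $0$ and $\infty$, so $y_i$ has no zero or pole over $\A^1$. By Step 1, it has a pole of order $eM$ at the ramified place above $\infty$ and a zero of order $eM/s$ at each of the other $s$ places above $\infty$. So $y_1$ and $y_2$ have the same divisor, and $y_2/y_1$ is constant.

Let $s=0$, so that $p\ge5$ and $y_i^p-y_i^2=f_i$. Multiplication by $F'(y_1)=-2y_1$ carries the integral closure of $k[u]$ in $E$ into $k[u][y_1]$ (\cite[Chapter III, \S6]{Se79}). Hence $y_1y_2=\sum_{i<p}a_iy_1^i$ with $a_i\in k[u]$. The nonzero terms have distinct absolute values, as $p\nmid\deg f_1$. So $|a_i|\le|y_1|^{2-i}$ for all $i$, which gives
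\[
y_2=a_0/y_1+a_1+a_2y_1,\qquad a_2\in k,\qquad |a_0|^2\le|y_1|^4<|f_1| .
\]
If $a_0\ne0$, then $a_0/y_1$ is integral over $k[u]$ with minimal polynomial
\[
T^p+(a_0^2/f_1)\,T^{p-2}-a_0^p/f_1 .
\]
So $f_1$ divides $a_0^2$, contradicting $|a_0|^2<|f_1|$. Thus $y_2=a_1+a_2y_1$ with $a_2\neq0$, and
\[
f_2=a_1^p+a_2^p(y_1^2+f_1)-(a_1+a_2y_1)^2 .
\]
Comparing coefficients of $y_1$ gives $a_1=0$. Again $y_2/y_1$ is constant.
\end{proof}

\section{Wild inertia for products of Alternating groups}\label{sec_prod}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Any factor $A_3$ is a $p$-group and can be absorbed into $Q$, so assume that all $d_i\ge4$. Let $P$ be a $p$-subgroup of $G=Q\times A_{d_1}\times\cdots\times A_{d_n}$ whose conjugates generate $G$. Then $P$ projects onto $Q$, and its projection $P_i$ to $A_{d_i}$ is generated by a $p$-cycle. So its image $\overline P$ in $\prod_i A_{d_i}$ is isomorphic to $\FF_p^h$ for some $h$.

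Fix $q>2^{|G|}$ as in Notation \ref{not}, and put $N=N_{d_1}\cdots N_{d_n}$. For $a\in k$ let $\chi_a\colon\pi\to\FF_p$ be the character defined by $z^p-z=au^N$. The map $a\mapsto\chi_a$ is $\FF_p$-linear and injective. So any $h$ elements of $k$ which are linearly independent over $\FF_p$ define a surjection $\pi\to\overline P$. By Lemma \ref{lem_p}, it lifts to
\[
\theta=(\theta_0,\theta_1,\dots,\theta_n)\colon\pi\to P\le G\qquad\text{with }\theta(I)=P.
\]
For $i\ge1$, the component $\theta_i\colon\pi\to P_i\cong\FF_p$ equals $\chi_{a_i}$ for some $a_i\in k^\times$.

Put $\rho_0=\theta_0$ and $G_i=Q\times A_{d_1}\times\cdots\times A_{d_i}$. We choose successively $\rho_i\colon\pi\to A_{d_i}$ such that $\rho_i|_I=\theta_i|_I$ and $(\rho_0,\dots,\rho_i)$ maps $\pi$ onto $G_i$. Then $(\rho_0,\dots,\rho_n)$ realizes $(G,P)$.

Suppose that $\rho_0,\dots,\rho_{i-1}$ have been chosen, and let $U$ be the intersection of their kernels. The fixed field of $U$ has Galois group $G_{i-1}$ over $k(u)$, so it has fewer than $q$ subextensions. Hence one of the extensions given by Proposition \ref{prop_many} for $d_i$ and $a_i$ does not embed in it. The Galois closure of that extension gives a surjection $\rho_i\colon\pi\to A_{d_i}$ with $\rho_i(U)\ne1$, such that $\rho_i|_I$ and $\theta_i|_I$ have the same kernel. All $p$-cycles are conjugate in $S_{d_i}$, so after renumbering the roots we have $\rho_i|_I=\theta_i|_I$.

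Let $H\le G_{i-1}\times A_{d_i}$ be the image of $(\rho_0,\dots,\rho_i)$. It contains the nontrivial normal subgroup $\rho_i(U)$ of $A_{d_i}$, and hence $[A_{d_i},A_{d_i}]$. Therefore $A_{d_i}$ normalizes $H$. As $HA_{d_i}=G_i$, the subgroup $H$ is normal in $G_i$. It contains the projection of $P$, whose conjugates generate $G_i$. So $H=G_i$.
\end{proof}

\section{A complement for general products}\label{sec_general}
This section is independent of the proof of Theorem \ref{thm_main}. It follows the idea of \cite[Remark 3.5(3)]{Da2}. We only observe that the factors need not be perfect and that the local extensions need not be matched. Two published results are used.
\begin{enumerate}
\item[(HK)] Every homomorphism from $I$ to a finite $p$-group extends to $\pi$ (Harbater \cite{Ha80}, Katz \cite{Ka}).
\item[(R)] Let a finite group $G$ be generated by a $p$-subgroup $P$ and subgroups $H_1,\dots,H_n$. If each $(H_i,R_i)$ is realizable for some $R_i\le H_i\cap P$, then $(G,P)$ is realizable (Raynaud \cite[Th\'eor\`eme 2.2.3]{Ra}).
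\end{enumerate}

\begin{proposition}\label{prop_general}
Let $G=G_1\times\cdots\times G_n$ be finite, and let $P$ be a $p$-subgroup whose conjugates generate $G$. Let $P_i$ be its projection to $G_i$. If every $(G_i,P_i)$ is realizable, then so is $(G,P)$.
\end{proposition}

\begin{proof}
Fix $i$ and a surjection $\rho\colon\pi\to G_i$ with $\rho(I)=P_i$. Extend $\rho|_I$ to a map $\pi\to P_i$ by (HK), and lift this to $\theta\colon\pi\to P$ by Lemma \ref{lem_p}. Replace the $i$-th component of $\theta$ by $\rho$, which changes nothing on $I$. If $H_i$ is the image of the resulting map $\pi\to G$, then $(H_i,P)$ is realizable. Moreover $H_i$ contains $B_i=\rho(\ker\theta)$, a normal subgroup of $G_i$ of $p$-power index. The conjugates of the image of $P$ generate the $p$-group $G/\prod_iB_i$, so $P$ maps onto it. Hence the $H_i$ generate $G$, and (R) applies.
\end{proof}

\begin{remark}
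If the $G_i$ are perfect, a normal subgroup of $G$ which projects onto every factor equals $G$. So Proposition \ref{prop_general} contains \cite[Theorem 5.2]{DK}. Next, if $\tau\in A_d$ is a product of $r$ disjoint $p$-cycles and $d>rp$, the groups $\Alt(\Supp(\tau)\cup\{i\})$ generate $A_d$. As in \cite[Proposition 4.9]{DK}, (R) therefore reduces Conjecture \ref{conj} for $A_d$ to the pairs $(A_{rp},\langle\tau\rangle)$ and $(A_{rp+1},\langle\tau\rangle)$. Theorem \ref{thm_main} supplies these pairs for $r=1$. Together with Proposition \ref{prop_general}, this recovers \cite[Corollaries 4.7 and 5.4]{DK}.
\end{remark}

\end{document}
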